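\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{C}\mathbf{P}}
\def\RP{\mathbb{R}\mathbf{P}}
\def\FP{\mathbb{F}\mathbf{P}}
\def\dd{\mathbf{d}}
\def\sv{\mathsf{v}}
\def\cell{\mathsf{R}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\title[Projective Coordinates in Optimal Dimension]{Multiscale Projective Coordinates\\ in Optimal Dimension}
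\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perea's projective coordinates turn a persistent cohomology class of a sparse \v{C}ech filtration on $n$ points into a map to $\RP^{n-1}$ or $\CP^{n-1}$. We show that for data of doubling dimension $\kappa$ and sparsity parameter $\epsilon$, a target of dimension $O(\min\{\log^2 n,\ \kappa^2\log^2(2/\epsilon)\})$ suffices at every scale, and we give a formula for such coordinates which can be evaluated in polynomial time. The bound is optimal up to a constant factor while it is below $2^\kappa$; past that point the optimal dimension is $2^{\Theta(\kappa)}$. The upper bound comes from a volume-contracting iteration on probability vectors. The lower bound comes from a triangulation of $\CP^d$ with $\exp(O(\sqrt d))$ vertices, which is best possible up to the constant in the exponent.
\end{abstract}

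\maketitle

\section{Introduction}

A cohomology class of a space $B$ is the same thing as a homotopy class of maps from $B$ to an Eilenberg-MacLane space. When $B$ is a neighborhood of a data set, a computable representative of that homotopy class assigns coordinates to the data. This idea began with the circular coordinates of de Silva, Morozov and Vejdemo-Johansson \cite{DMV}. Perea \cite{Perea} carried it out for $K(\Z/2,1)\simeq\RP^\infty$ and $K(\Z,2)\simeq\CP^\infty$, Polanco and Perea \cite{PP} for lens spaces, and Xiao and Perea \cite{XP} for all degrees and coefficient groups.

These targets are infinite dimensional, so one has to ask how much of them is needed. Let $\F$ be $\R$ or $\C$. The main theorem of \cite{Perea} starts from the sparse \v{C}ech filtration on $n$ points and produces, at each scale, an explicit map to $\FP^{n-1}$. The dimension is then lowered by successive projections, each of which is known to preserve the homotopy class as long as the map misses the center of projection \cite[Corollary 5.3]{Perea}. General position permits a target whose dimension is that of the nerve, but the latter can be exponential in the intrinsic dimension of the data.

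The strongest known result is due to Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. Using Morse theory, they prove that a map from a complex with $n$ vertices to a space with no homotopy above degree $q$ factors, up to homotopy, through a complex of dimension $2^{O(q^2)}\log^2n$. They also triangulate $\RP^d$ with $\exp(O(\sqrt d))$ vertices, improving on \cite{AAK,FPP}. It follows from their work that, as a function of $n$ alone, the optimal target dimension has order $\log^2n$.

Three questions remain. First, sparse filtrations are designed so that their local complexity is independent of $n$, and one would like the same of the target. Second, the factorization theorem is an existence statement, whereas coordinates have to be evaluated. Third, the complex lower bound obtained from $\RP^d$ uses a torsion class. For $\CP^d$ itself, the number of vertices needed is placed in \cite{FHMNV} between $\exp(\Omega(\sqrt d))$ and the $\exp(O(d\log d))$ of Datta and Spreer \cite{DS}.

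We answer all three. The number of vertices in the factorization theorem is replaced by the largest vertex degree, and the constant by $2^{O(q\log q)}$ (Theorem \ref{thm:factor}). The resulting projective coordinates are given by a formula which can be evaluated in polynomial time (Theorem \ref{thm:formula}). Finally, $\CP^d$ has a triangulation with $\exp(O(\sqrt d))$ vertices (Theorem \ref{thm:triangulation}).

\subsection{Approach}
A point of a simplicial complex is a probability vector on the vertices. We enlarge the complex to the set of probability vectors from which a small random sample usually spans a face, and extend cohomology classes to this set by an averaging argument in the style of Gromov \cite{Gromov} and Karasev \cite{Karasev}.

On the enlarged set we run mirror descent \cite{BT} for an energy with three terms: the probability of not spanning a face, the mean distance between two samples, and an entropy. The use of entropy against a Hessian of bounded Frobenius norm is the central idea of \cite{FHMNV}. The distance term is what makes our estimate local. In place of Morse theory we show that the iteration contracts volumes, and apply a quantitative form of the covering argument of Douady and Oesterl\'e \cite{DO}. After polynomially many steps the image is so thin that a random linear projection is defined on all of it.

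The triangulations come from a decision procedure on a binary tree with alternating levels. The same tree underlies the Hanner polytopes of Figiel, Lindenstrauss and Milman \cite{FLM}, and a related recursion is used for $\RP^d$ in \cite{FHMNV}.

\subsection{Organization}
Subsection \ref{sub:road} states the main theorem, and Section \ref{sec:prelim} fixes notation. Section \ref{sec:extend} extends cohomology classes, Section \ref{sec:iterate} studies the iteration, and Section \ref{sec:formula} combines the two into a formula. Section \ref{sec:triang}, which can be read on its own, constructs the triangulations. Section \ref{sec:multi} applies all this to sparse filtrations.

\subsection{Motivation and road map}\label{sub:road}
Two examples indicate what to expect. Suppose first that one samples more and more points from a fixed set of low intrinsic dimension. At fine scales the nerves acquire more and more vertices, but each vertex keeps a bounded number of neighbors. One hopes for a single target which serves all samples and all scales.

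Suppose next that the data are vectors in $\C^{d+1}$, recorded up to a complex scalar and filling out $\CP^d$. Coordinates which represent the generator of $H^2$ need $d$ complex dimensions. Since $\exp(O(\sqrt d))$ landmarks can already carry this class, the target cannot in general have dimension below the square of the logarithm of the number of landmarks. The following theorem shows that these two examples tell nearly the whole story.

\medskip
\noindent\textbf{Theorem} (Theorems \ref{thm:upper} and \ref{thm:lower})\textbf{.}
\emph{There is an absolute constant $C$ with the following property. Let $n\ge2$ and $\kappa\ge1$ be integers, let $0<\epsilon<1$, and put}
\[
\mu=\min\big\{\log^2n,\ \kappa^2\log^2(2/\epsilon)\big\}.
\]
\emph{Consider the sparse \v{C}ech filtration, with parameter $\epsilon$, on a subset of a metric space having at most $n$ points and doubling dimension at most $\kappa$.}
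\begin{enumerate}
\item \emph{There is $d\le C\mu$ such that, at every scale and for every class, the map of \cite{Perea} is homotopic in $\FP^\infty$ to a map into $\FP^d$. A randomized construction gives such a map, and it can be evaluated in time polynomial in $n$ and the bit length of the cocycle.}
\item \emph{The maps coming from one persistent class at different scales are compatible up to homotopy in $\FP^{2d+1}$.}
\item \emph{The map of \cite{Perea} can always be deformed into $\FP^{16^\kappa-1}$. For some data and some class, it cannot be deformed into any $\FP^{d'}$ with}
\[
d'<C^{-1}\min\{\mu,2^\kappa\}-2.
\]
\emph{When $\F=\C$, rational cup powers detect this obstruction.}
\end{enumerate}

\medskip
In particular, for fixed $\epsilon$ the optimal target dimension has order $\min\{\log^2n,\kappa^2\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Complexes}
In Sections \ref{sec:extend}--\ref{sec:formula}, $K$ is a simplicial complex with vertex set $V=\{1,\dots,n\}$, $n\ge2$, and the empty set counts as a face. We fix $\Delta\in[2,n]$ such that every vertex has at most $\Delta$ neighbors, itself included. Let $\Omega\subset\R^n$ be the simplex of probability vectors, with the $\ell_1$ distance, so that $|K|=\{x\in\Omega:\supp x\in K\}$. Barycentric subdivision is denoted by $\sd$.

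The letter $q\geq1$ denotes a cohomological degree, and $\poly(n)$ stands for a polynomial in $n$ which depends only on $q$. Running times count arithmetic operations, comparisons and evaluations of elementary functions on real numbers.

\subsection*{Line Bundles from Cocycles}
Whenever line bundles are discussed, $(\F,q,G)$ is either $(\R,1,\Z/2)$ or $(\C,2,\Z)$. For an alternating cocycle $\eta\in Z^q(K;G)$, let $\|\eta\|$ be the largest absolute value of its entries, where $\Z/2=\{0,1\}$. On the open stars of the vertices, the functions
\begin{equation}\label{eq:omega}
\omega_{uv}(x)=(-1)^{\eta_{uv}}\quad(\F=\R),\qquad
\omega_{uv}(x)=\exp\Big(2\pi i\sum_w x_w\eta_{uvw}\Big)\quad(\F=\C)
\end{equation}
are the transition functions of a line bundle $\mathcal L_\eta$ over $|K|$. Its first Stiefel-Whitney or Chern class is $[\eta]$, up to a universal sign, and this class determines the bundle. The map
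\begin{equation}\label{eq:classify}
x\longmapsto\Big[\sum_u\omega_{uv}(x)\,x_u\,\mathbf e_u\Big]\in\FP^{n-1},\qquad v\in\supp x,
\end{equation}
does not depend on $v$ and classifies $\mathcal L_\eta$. See \cite{MS} and \cite[Sections 3 and 4]{Perea}; the weights $\sqrt{x_u}$ used in \cite{Perea} give a homotopic map.

\begin{lemma}\label{lem:linear}
Let $f:B\to\FP^k$ classify a line bundle $\mathcal L$.
\begin{enumerate}
\item If a linear map $A:\F^{k+1}\to\F^{d+1}$ kills none of the lines $f(b)$, then $b\mapsto Af(b)$ classifies $\mathcal L$.
\item Any two maps $B\to\FP^d$ which classify $\mathcal L$ are homotopic in $\FP^{2d+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A classifying map into $\FP^d$ amounts to a map $\mathcal L\to\F^{d+1}$ which is linear and injective on fibers. This gives (1). If $a$ and $a'$ are two such maps, then $((1-t)a,ta')$ followed by $(ta',(1-t)a')$ joins $(a,0)$ to $(a',0)$ through maps of the same kind.
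\end{proof}

\subsection*{Sparse Filtrations}
We follow \cite{CJS} and \cite[Section 7]{Perea}. Let $X=\{x_1,\dots,x_n\}$ be a subset of a metric space $(\mathbb M,\dd)$, listed greedily: $x_s$ is a point of $X$ farthest from $\{x_1,\dots,x_{s-1}\}$. Let $\lambda_s$ be that distance, with $\lambda_1=\infty$. For $0<\epsilon<1$ and $\alpha>0$ put
\[
r_s(\alpha)=\min\{\alpha,\ \lambda_s(1+\epsilon)/\epsilon\}\quad\text{if }\ \alpha\le\lambda_s(1+\epsilon)^2/\epsilon .
\]
In this case $s$ is \emph{alive} at $\alpha$; otherwise $r_s(\alpha)=0$. Let $B_s^\alpha\subset\mathbb M$ be the open ball of radius $r_s(\alpha)$ about $x_s$, and let $B^\alpha=\bigcup_sB_s^\alpha$. Let $K_\alpha$ be the nerve of these balls, with each empty ball counted as an isolated vertex. The sparse \v{C}ech complex is $\check{\mathcal C}_\alpha=\bigcup_{0<\alpha'\le\alpha}K_{\alpha'}$. The map $\varphi^\alpha:B^\alpha\to|K_\alpha|$ has coordinates proportional to $\max\{r_s(\alpha)-\dd(b,x_s),0\}^2$.

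For $\eta\in Z^q(\check{\mathcal C}_\alpha;G)$, the main theorem of \cite{Perea} (Theorem 7.4 there) gives a map
\[
f^\alpha_\eta:B^\alpha\longrightarrow\FP^{n-1}
\]
which classifies $(\varphi^\alpha)^*\mathcal L_\eta$. The harmonic smoothing used when $\F=\C$ does not change the bundle \cite[Lemma 6.4]{Perea}.

We say that $X$ has \emph{doubling dimension at most $\kappa$} if every closed ball in $X$ is covered by $2^\kappa$ closed balls in $X$ of half the radius. No assumption is made on $\mathbb M$.

\section{Extending Cohomology Classes to a Neighborhood}\label{sec:extend}

Fix $q\ge1$, and put $m=q+2$ and $\vartheta=1/(4\,m!)$. For $S\subset V$, $k\geq0$ and $x\in\Omega$ let
\[
p_k(S,x)=\sum_{\substack{(v_1,\dots,v_k)\in V^k\\ S\cup\{v_1,\dots,v_k\}\notin K}}x_{v_1}\cdots x_{v_k}.
\]
This is the probability that $S$, together with $k$ independent samples from $x$, is not a face. It equals $1$ if $S\notin K$, and it satisfies
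\begin{equation}\label{eq:pk}
p_k(S,x)=\sum_vx_v\,p_{k-1}(S\cup\{v\},x),\qquad
|p_k(S,x)-p_k(S,x')|\le k\|x-x'\|_1 .
\end{equation}
The polynomial $P(x)=p_m(\emptyset,x)$ vanishes on $|K|$.

Subdivide $\Omega$ barycentrically $j_0=\lceil n\log(2m^2/\vartheta)\rceil$ times. The resulting simplices have diameter at most $2(1-1/n)^{j_0}\le\vartheta/m^2$. Let $\Sigma$ be the subcomplex of those on which $P\le\vartheta$. By \eqref{eq:pk},
\begin{equation}\label{eq:inSigma}
\{x\in\Omega:P(x)\le\vartheta/2\}\subset|\Sigma| ,
\end{equation}
and $\Sigma$ contains a subdivision $K'$ of $K$.

\subsection*{Choosing Vertices along Flags}
We attach a vertex $\sv(\sigma)\in V$ to each $\sigma\in\Sigma$ of dimension $j\le q+1$, by induction on $j$. Let $b_\sigma$ be the barycenter of $\sigma$. A \emph{flag} of $\sigma$ is a chain of faces $\sigma_0\subset\dots\subset\sigma_j=\sigma$ with $\dim\sigma_i=i$. Let $\sv(\sigma)$ be the least $v\in\supp b_\sigma$ which minimizes
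\[
\sum_{\text{flags of }\sigma}p_{m-j-1}\big(\{\sv(\sigma_0),\dots,\sv(\sigma_{j-1}),v\},\,b_\sigma\big),
\]
and let $e(\sigma)$ be the minimum.

\begin{lemma}\label{lem:select}
The rule $b_\sigma\mapsto\sv(\sigma)$ defines a simplicial map $\sv$ from the barycentric subdivision of the $(q+1)$-skeleton of $\Sigma$ to $K$. On the $(q+1)$-skeleton of $K'$, this map is homotopic to the inclusion into $|K|$.
\end{lemma}
\begin{proof}
The minimum is at most the average over $v$ with respect to $b_\sigma$. For $j=0$, the first identity in \eqref{eq:pk} therefore gives $e(\sigma)\le P(b_\sigma)\le\vartheta$. For $j\ge1$ it gives
\[
e(\sigma)\le\sum_{\text{flags of }\sigma}p_{m-j}\big(\{\sv(\sigma_0),\dots,\sv(\sigma_{j-1})\},b_\sigma\big)
\le\sum_{\sigma'}\Big(e(\sigma')+j!\,\frac{\vartheta}{m}\Big),
\]
where $\sigma'$ runs over the $j+1$ facets of $\sigma$. By induction,
\[
e(\sigma)\le(j+1)!\,(1+j/m)\,\vartheta\le\tfrac12 .
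\]
No term of $e(\sigma)$ equals $1$, so the vertices chosen along any flag span a face of $K$. Every chain of faces extends to a flag of its largest member, and hence $\sv$ is simplicial.

If $\sigma\in K'$, then both $\sigma$ and its image lie in the closed simplex of $K$ spanned by $\supp b_\sigma$. The straight-line homotopy thus stays in $|K|$.
\end{proof}

Call a connected CW complex $Y$ a \emph{$q$-type} if $\pi_i(Y)=0$ for all $i>q$.

\begin{proposition}\label{prop:extend}
Every map $f$ from $|K|$ to a $q$-type $Y$ is homotopic to the restriction of a map $|\Sigma|\to Y$.
\end{proposition}
\begin{proof}
The map $f\circ\sv$ is defined on the $(q+1)$-skeleton of $\Sigma$, and it extends over the remaining cells because $\pi_i(Y)=0$ for $i\ge q+1$. The extension is homotopic to $f$ on the $(q+1)$-skeleton of $K'$. For the same reason, this homotopy extends over $K'$.
\end{proof}

\section{Dimensionality Reduction via an Entropic Iteration}\label{sec:iterate}

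Our next goal is to deform $|K|$, inside $|\Sigma|$, onto a set which is nearly low dimensional. We use the parameters
\[
\gamma=\frac{\vartheta}{10},\qquad\delta=\frac{\gamma}{2\log(2\Delta)},\qquad L=m^2+n,\qquad h=\frac1{2L},\qquad R=\frac{nL}{\delta},
\]
\[
D=\frac{8m^4\gamma}{\delta^2}=1280\,m^4\,m!\,\log^2(2\Delta),\qquad d_q(\Delta)=\lceil D\rceil+1 .
\]
Note that $\gamma\le1/240$, and that $1/\delta$, $1/h$, $R$ and $D$ are at most $\poly(n)$.

\subsection*{The Energy}
Let $\rho$ be the graph distance on $V$, with $\rho=n$ between different components of $K$. This is a metric. Define
\[
Q(x)=\sum_{u,v}\rho(u,v)x_ux_v,\qquad E=P+\gamma Q,\qquad\Phi=E-\delta\Ent,
\]
where $\Ent(x)=-\sum_ux_u\log x_u$. On $\Omega$, the first and second partial derivatives of the polynomial $E$ lie in $[0,L]$, and the third lie in $[0,m^3]$. On $|K|$ we have $E\le\gamma$.

\begin{lemma}\label{lem:sublevel}
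One has $\Phi\ge P+\gamma Q/2-\gamma/2$. In particular $\Phi\geq-\gamma/2$, and wherever $\Phi\le2\gamma$ we have $P\le5\gamma/2=\vartheta/4$ and $Q\le5$.
\end{lemma}
\begin{proof}
At most $\Delta^j$ vertices lie at distance $j$ from a given vertex $u$; for $j=n$ this holds since $n\le\Delta^n$. Hence $\sum_v(2\Delta)^{-\rho(u,v)}\le2$, and Gibbs' inequality gives
\[
\Ent(x)\le\log2+\log(2\Delta)\sum_vx_v\rho(u,v).
\]
Averaging over $u$ with respect to $x$ yields $\delta\Ent(x)\le\gamma(1+Q(x))/2$.
\end{proof}

\subsection*{The Iteration}
Define a self-map $\Psi$ of the interior of $\Omega$ by
\begin{equation}\label{eq:Psi}
\Psi(x)_u=\frac{x_u^{1-h\delta}\,e^{-h\,\partial_uE(x)}}{\sum_vx_v^{1-h\delta}\,e^{-h\,\partial_vE(x)}} .
\end{equation}
The coordinate $y=\log x$ identifies this interior with $\mathbb V=\R^n/\R\mathbf1$, and there
\[
\Psi(y)=(1-h\delta)\,y-h\nabla E(x(y)).
\]
Write $\osc y=\max_uy_u-\min_uy_u$, and let
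\[
\Theta=\{x:\ \Phi(x)\le2\gamma,\ \osc\log x\le R\},\qquad
\iota(x)=\Big(1-\frac\gamma L\Big)x+\frac{\gamma}{nL}\mathbf1 .
\]
The set $\Theta$ is a compact subset of the interior of $\Omega$.

\begin{lemma}\label{lem:descent}
We have $\iota(|K|)\subset\Theta$ and $\Psi(\Theta)\subset\Theta$. Each $\Psi^t\circ\iota:|K|\to|\Sigma|$ is homotopic to the inclusion. Every orbit $x^0,x^1,\dots$ in $\Theta$ satisfies $\sum_t\|x^{t+1}-x^t\|_1^2\le1$.
\end{lemma}
\begin{proof}
For $x\in|K|$ we have $\Phi\le E\le2\gamma$ on the segment from $x$ to $\iota(x)$, and $\osc\log\iota(x)\le\log(nL/\gamma)\le R$. So $\iota(x)\in\Theta$.

Let $x^+$ be given by \eqref{eq:Psi} with any step $h'\in(0,h]$ in place of $h$, and put $z=x^+-x$. Writing $\KL$ for relative entropy, we have
\begin{align*}
\langle\nabla E(x)+\delta\log x,\,z\rangle&=-\big(\KL(x^+\|x)+\KL(x\|x^+)\big)/h',\\
\Ent(x)-\Ent(x^+)&=\langle\log x,z\rangle+\KL(x^+\|x).
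\end{align*}
Taylor's formula for $E$, the bound $h'\delta\le1$ and Pinsker's inequality give
\[
\Phi(x^+)-\Phi(x)\le\frac L2\|z\|_1^2-\frac1{h'}\KL(x\|x^+)\le-\frac L2\|z\|_1^2 .
\]
Also $\osc\Psi(y)\le(1-h\delta)\osc y+hL\le R$ when $\osc y\le R$. Thus $\Psi(\Theta)\subset\Theta$.

Letting $h'$ run from $0$ to $h$ joins the identity to $\Psi$ within $\{\Phi\le2\gamma\}$, and this set lies in $|\Sigma|$ by Lemma \ref{lem:sublevel} and \eqref{eq:inSigma}. Finally, $\Phi$ drops by at most $5\gamma/2$ along an orbit, so the sum in the statement is at most $5\gamma/L\le1$.
\end{proof}

\subsection*{Contraction of Volumes}
Give $\mathbb V$ the Euclidean norm $|\xi|=\min_{c\in\R}\|\xi-c\mathbf1\|_2$. Each interior point $x$ defines a second Euclidean norm,
\[
\|\xi\|_x^2=\min_{c\in\R}\sum_ux_u(\xi_u-c)^2=\xi^{\mathsf T}\Gamma\xi,\qquad\Gamma=\diag(x)-xx^{\mathsf T}.
\]
The matrix $\Gamma$ is also the Jacobian of $y\mapsto x(y)$. If $M$ is the Hessian of $E$ at $x$, then the derivative of $\Psi$ on $\mathbb V$ is
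\[
\Psi'=(1-h\delta)I-hM\Gamma .
\]
The operator $M\Gamma$ is self-adjoint for $\|\cdot\|_x$. Let $\mu_1,\dots,\mu_{n-1}$ be its eigenvalues.

\begin{lemma}\label{lem:hessian}
If $x\in\Theta$, then $\sum_i\mu_i^2\le4m^4\gamma=D\delta^2/2$.
\end{lemma}
\begin{proof}
For a symmetric matrix $S$, let $\nu(S)$ be the Frobenius norm of $\Gamma^{1/2}S\Gamma^{1/2}$. Then $\sum_i\mu_i^2=\tr(M\Gamma M\Gamma)=\nu(M)^2$. Since $0\preceq\Gamma\preceq\diag(x)$, we have
\[
\nu(S)^2\le\sum_{u,v}x_ux_vS_{uv}^2 .
\]
Write $M=M_P+2\gamma\rho$, where $M_P$ is the Hessian of $P$. The entries of $M_P$ lie in $[0,m(m-1)]$, and their mean with respect to $x\otimes x$ is $m(m-1)P(x)$. Hence $\nu(M_P)^2\le m^4\cdot5\gamma/2$.

The entries of $\rho$ are not bounded independently of $n$, so we recenter them. Choose $w$ with $\sum_vx_v\rho(w,v)\le Q(x)\le5$, and put
\[
\rho'(u,v)=\rho(u,v)-\rho(u,w)-\rho(w,v).
\]
As $\Gamma\mathbf1=0$, we have $\nu(\rho)=\nu(\rho')$. The triangle inequality gives $|\rho'(u,v)|\le2\min\{\rho(u,w),\rho(v,w)\}$, so $\rho'(u,v)^2\le4\rho(u,w)\rho(v,w)$ and $\nu(\rho')\le10$. Altogether $\nu(M)\le m^2\sqrt{5\gamma/2}+20\gamma\le2m^2\sqrt\gamma$.
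\end{proof}

The norm $\|\cdot\|_x$ changes along an orbit. The next lemma shows that over long times this costs less than what the entropy gains.

\begin{lemma}\label{lem:volume}
There is $T_0\le\poly(n)$ with the following property. Let $T\ge T_0$ and $\zeta=e^{-Th\delta/4}$. At every point of $\Theta$, the singular values $a_1\ge a_2\ge\cdots$ of $(\Psi^T)'$ with respect to $|\cdot|$ satisfy
\[
a_1\cdots a_j\le\zeta^{\,j-D},\qquad 0\le j\le n-1 .
\]
\end{lemma}
\begin{proof}
With respect to $\|\cdot\|_x$, the singular values of $\Psi'$ are
\[
|1-h\delta-h\mu_i|\le\exp(-h\delta+h|\mu_i|)\le\exp\Big(-\frac{h\delta}2+\frac{h\mu_i^2}{2\delta}\Big).
\]
By Lemma \ref{lem:hessian}, the $j$-th exterior power of $\Psi'$ has norm at most $\exp(h\delta D/4-jh\delta/2)$.

Let $x^0,x^1,\dots$ be an orbit in $\Theta$, and put $z^t=\log x^{t+1}-\log x^t$. Then $x_u^{t+1}\le e^{\osc z^t}x_u^t$ for all $u$, and so $\|\xi\|_{x^{t+1}}\le e^{\osc z^t/2}\|\xi\|_{x^t}$. In $\mathbb V$ we have
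\[
z^{t+1}=(1-h\delta)z^t-h\big(\nabla E(x^{t+1})-\nabla E(x^t)\big).
\]
As $2hL=1$, it follows that $\osc z^{t+1}\le(1-h\delta)\osc z^t+\|x^{t+1}-x^t\|_1$. Summing, and using $\osc z^0\le2R$, Lemma \ref{lem:descent} and the Cauchy-Schwarz inequality, we get
\[
\sum_{t<T}\osc z^t\le\frac{2R+\sqrt T}{h\delta}.
\]
On $\Theta$ we also have $n^{-1}e^{-R}|\xi|^2\le\|\xi\|_x^2\le|\xi|^2$. Multiplying the norms of the exterior powers along the orbit gives
\[
\log(a_1\cdots a_j)\le\frac{Th\delta D}4-\frac{jTh\delta}2+\frac j2\Big(\frac{2R+\sqrt T}{h\delta}+R+\log n\Big).
\]
The expression in parentheses is at most $Th\delta/2$ once $T\ge\poly(n)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $d=d_q(\Delta)$. There is $\Lambda\le\poly(n)$ such that, for $0<r<1$ and $t\ge\Lambda(1+\log(1/r))$, the set $\Psi^t(\Theta)$ is a union of at most $e^\Lambda r^{-d}$ sets of $\ell_1$ diameter at most $r$.
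\end{proposition}
\begin{proof}
Choose $T$ with $T_0\le T\le\poly(n)$, so large that $\zeta^{-1}\ge2^n(3\sqrt n)^{D+1}$. Then $\zeta_1=3\sqrt n\,\zeta$ satisfies $\zeta_1\le1/2$ and $2^n\zeta^{-D}\le\zeta_1^{-d}$.

We measure diameters in $(\mathbb V,|\cdot|)$. The first two derivatives of $\Psi$ are bounded by $\poly(n)$ on all of $\mathbb V$, so the second derivative of $\Psi^T$ is bounded by $e^{\poly(n)}$. Hence there is $r_0\in[e^{-\poly(n)},1/2]$ such that, on any ball of radius $r'\le r_0$, the map $\Psi^T$ is within $\zeta r'/2$ of its linearization at the center.

Let $Z\subset\Theta$ have diameter at most $r'\le r_0$, and linearize at a point of $Z$. The linear image of $Z$ lies in a box with half-sides $a_ir'$. By Lemma \ref{lem:volume}, this box is covered by at most
\[
2^n\prod_{a_i>\zeta}\frac{a_i}\zeta\le2^n\zeta^{-D}\le\zeta_1^{-d}
\]
cubes of side $2\zeta r'$. Therefore $\Psi^T(Z)$ is a union of at most $\zeta_1^{-d}$ subsets of $\Theta$ of diameter at most $\zeta_1r'$.

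Now $\Theta$ lies in a ball of radius $\sqrt nR$, so it is a union of $e^{\poly(n)}$ sets of diameter at most $r_0$. By induction, $\Psi^{kT}(\Theta)$ is a union of $e^{\poly(n)}\zeta_1^{-kd}$ sets of diameter at most $\zeta_1^k/2$. Take the least $k$ with $\zeta_1^k\le r$. Then $k\le1+\log_2(1/r)$ and $\zeta_1^{-k}\le e^{\poly(n)}/r$. To finish, note that $\|x(y)-x(y')\|_1\le2|y-y'|$ and that the sets $\Psi^t(\Theta)$ decrease with $t$.
\end{proof}

The topological content of this section is the following local factorization theorem.

\begin{theorem}\label{thm:factor}
There are a finite complex $Z$ of dimension at most
\[
d_q(\Delta)=2^{O(q\log(2q))}\log^2\Delta
\]
and a map $|K|\to Z$, through which every map from $|K|$ to a $q$-type factors up to homotopy.
\end{theorem}
\begin{proof}
Let $d=d_q(\Delta)$ and let $Z$ be the $d$-skeleton of $\Sigma$. By Proposition \ref{prop:extend}, it is enough to deform the inclusion $|K|\subset|\Sigma|$ into $Z$. We may assume $d<n-1$.

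Let $Z^*$ be the full subcomplex of $\sd\Sigma$ on the barycenters of the simplices of dimension greater than $d$. It has dimension at most $n-2-d$, and $|\Sigma|\smallsetminus Z^*$ deformation retracts onto $Z$. Let $\Theta_\infty=\bigcap_t\Psi^t(\Theta)$. By Proposition \ref{prop:cover}, the set of differences $Z^*-\Theta_\infty$ is covered by $O(r^{-(n-2)})$ sets of diameter $2r$, for every $r\in(0,1)$. It therefore has measure zero in the hyperplane $\sum_ua_u=0$.

Choose a small vector $a$ in this hyperplane and outside that set. Since $\Theta$ is compact, lies in the interior of $\Omega$ and satisfies $P\le\vartheta/4$, translation by $a$ moves $\Theta$ within $|\Sigma|$. By compactness, $\Psi^t(\Theta)+a$ misses $Z^*$ for large $t$. Lemma \ref{lem:descent} completes the proof.
\end{proof}

\begin{corollary}\label{cor:degree}
If a product of classes of degrees between $1$ and $q$ is nonzero in degree $k$ of the cohomology of $K$, then $k\le d_q(\Delta)$. In particular, every triangulation of $\RP^k$, $\CP^k$ or the $k$-torus has a vertex with $\exp(\Omega(\sqrt k))$ neighbors.
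\end{corollary}
\begin{proof}
Each factor is represented by a map to a $q$-type, and so it is pulled back from $Z$.
\end{proof}

The corresponding bounds on the total number of vertices are in \cite{FHMNV}.

\section{Explicit Classifying Maps in Low Dimension}\label{sec:formula}

Let $(\F,q,G)$ be $(\R,1,\Z/2)$ or $(\C,2,\Z)$, and let $\eta\in Z^q(K;G)$. For an oriented $q$-simplex $\sigma$ of $\Sigma$ put
\[
\tilde\eta(\sigma)=\eta(\sv_\#\sd\sigma).
\]
By Lemma \ref{lem:select}, $\tilde\eta$ is a cocycle on $\Sigma$ whose class restricts to $[\eta]$ on $|K|$. Moreover $\|\tilde\eta\|\le6\|\eta\|$.

Each vertex $u$ of $\Sigma$ is the barycenter of a simplex of the preceding subdivision of $\Omega$. Let $\chi(u)\in\{1,\dots,n\}$ be the number of vertices of that simplex. The vertices of any simplex of $\Sigma$ receive distinct values of $\chi$. Let $\tilde x_u$ be the barycentric coordinates in $\Sigma$ of a point $x\in|\Sigma|$, and let $\tilde\omega$ be given by \eqref{eq:omega} for $\tilde\eta$. Define
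\[
\mathbf s(x)=\sum_u\tilde\omega_{uv}(\tilde x)\,\tilde x_u\,\mathbf e_{\chi(u)}\in\F^n,\qquad v\in\supp\tilde x .
\]
This vector has norm at least $n^{-1/2}$. By \eqref{eq:classify} and Lemma \ref{lem:linear}, the map $[\mathbf s]:|\Sigma|\to\FP^{n-1}$ is well defined and classifies $\mathcal L_{\tilde\eta}$.

\begin{theorem}\label{thm:formula}
Let $d=d_q(\Delta)$ and $0<p<1$. Let $A$ be a $(d+1)\times n$ matrix over $\F$ whose real coordinates are independent standard Gaussians. There is $t\le\poly(n)\log\big((2+\|\eta\|)/p\big)$ such that, with probability at least $1-p$, the formula
\begin{equation}\label{eq:final}
g_\eta(x)=\big[\,A\,\mathbf s\big(\Psi^t(\iota(x))\big)\big]\in\FP^d
\end{equation}
is defined at every $x\in|K|$ and classifies $\mathcal L_\eta$. One evaluation takes $t\poly(n)$ operations.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:descent}, $[\mathbf s]\circ\Psi^t\circ\iota$ classifies $\mathcal L_\eta$. By Lemma \ref{lem:linear}, it suffices to show that $A\mathbf s$ has no zero on $\Psi^t(\Theta)$.

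Measure the distance between two lines by the least distance between unit representatives. One barycentric subdivision replaces coordinates $x_1\ge x_2\ge\cdots$ by $i(x_i-x_{i+1})$, a change with Lipschitz constant at most $2n$. So on each closed simplex of $\Sigma$, and hence along each segment in $|\Sigma|$, the map $[\mathbf s]$ is Lipschitz with a constant $L_1$ satisfying $1\le L_1\le e^{\poly(n)}(1+\|\eta\|)$. By \eqref{eq:pk} and \eqref{eq:inSigma}, two points of $\Theta$ at distance at most $\vartheta/(4m)$ span a segment in $|\Sigma|$.

Put $W=\sqrt{4n(d+1)/p}$. By Markov's inequality for the squared Frobenius norm, $\|A\|\le W$ with probability at least $1-p/2$. For a fixed unit vector $\mathbf u$, the vector $A\mathbf u$ has at least $d+1$ independent standard Gaussian real coordinates. Hence $\Pr(\|A\mathbf u\|\le a)\le a^{d+1}$ for all $a>0$. Let
\[
r=\min\Big\{\frac\vartheta{4m},\ \frac p2\,e^{-\Lambda}(WL_1)^{-d-1}\Big\},\qquad t=\big\lceil\Lambda(1+\log(1/r))\big\rceil .
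\]
Decompose $\Psi^t(\Theta)$ as in Proposition \ref{prop:cover}. For each piece, fix one of its points and a unit vector $\mathbf u$ representing the value of $[\mathbf s]$ there. If $\|A\|\le W$ and $A\mathbf s$ vanishes somewhere on the piece, then $\|A\mathbf u\|\le WL_1r$. The probability of a zero is therefore at most
\[
\frac p2+e^\Lambda r^{-d}(WL_1r)^{d+1}\le p ,
\]
and $t$ has the stated size.

It remains to count operations. A step of $\Psi$ evaluates the gradient of a polynomial of degree $m$. The complex $\Sigma$ is never built. Instead, $j_0$ rounds of sorting produce the simplex of $\Sigma$ carrying a given point, together with its vertices and the coordinates $\tilde x_u$. This simplex has $\poly(n)$ faces of dimension at most $q$. On each of them $\sv$, and then $\tilde\eta$, is computed from its own faces in $\poly(n)$ operations.
\end{proof}

\section{Small Triangulations of Projective Spaces}\label{sec:triang}

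We now build the examples behind the lower bounds. Fix $k\ge2$. The plan is to sort the points of $\FP^{k-1}$ into closed regions by asking $O(\sqrt k)$ questions, in such a way that the nerve of the regions is a triangulation.

\subsection*{The Questions}
Let $a$ be the least integer with $4^a\ge k$, so that $2^a<2\sqrt k$. Take a rooted tree of depth at most $2a$, whose leaves are the coordinates $1,\dots,k$, and in which every internal node $t$ has two children $t^+$ and $t^-$. For $z\in\F^k\smallsetminus\{0\}$, let $z_t$ be the vector of coordinates below $t$. When $z_t\neq0$ put
\[
g_t=\log\big(\|z_{t^+}\|/\|z_{t^-}\|\big)\in[-\infty,\infty].
\]

Place an \emph{even} token and an \emph{odd} token on the root. Go through the internal nodes in a fixed order, parents before children, skipping the nodes which receive no token. At a node $t$, a token is \emph{choosing} if its parity is that of the depth of $t$, and \emph{spreading} otherwise. Divide $[-\infty,\infty]$ into closed intervals using
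\begin{itemize}
\item a cut $c_0$ within $1/4$ of $0$, if a choosing token is present;
\item cuts $c_-$ and $c_+$ within $1/4$ of $-1$ and $1$, if a spreading token is present.
\end{itemize}
Ask which interval contains $g_t$. A choosing token moves to $t^+$ if the answer lies to the right of $c_0$, and to $t^-$ otherwise. A spreading token moves to $t^+$ if the answer lies to the right of $c_+$, moves to $t^-$ if it lies to the left of $c_-$, and is otherwise copied to both children. In every case,
\begin{equation}\label{eq:token}
t^\pm\text{ receives a token if and only if the answer does not contain }\mp\infty .
\end{equation}
In particular $z_t\ne0$ at every node which receives a token.

Let $J$ be the set of leaves which receive a token, and call $i=\min J$ the \emph{base}. Ask one more question for each $j\in J\smallsetminus\{i\}$ in turn. If $\F=\R$, ask for the sign of $z_j/z_i$. If $\F=\C$, divide $\R/\Z$ by eight cuts into closed arcs of length less than $1/7$, and ask which arc contains $\frac1{2\pi}\arg(z_j/z_i)$.

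The cuts are chosen afresh for each history of previous answers, and in such a way that all of them, together with the number $1$, are linearly independent over $\mathbb Q$. When a cut is attained, both adjacent answers are valid.

A \emph{label} $\ell$ is a complete sequence of answers, and $J(\ell)$ is its set of leaves. Let $\cell_\ell\subset\FP^{k-1}$ be the set of points for which $\ell$ is valid. These sets are closed and they cover $\FP^{k-1}$. Let $N$ be their nerve.

A token is copied at most once in any two consecutive depths, so tokens of one parity reach at most $2^{\lceil j/2\rceil}$ nodes of depth $j$. Hence fewer than $8\cdot2^a<16\sqrt k$ questions are asked. Each has at most eight answers, and so $N$ has at most $2^{48\sqrt k}$ vertices.

\begin{lemma}\label{lem:share}
If $\cell_\ell\cap\cell_{\ell'}\ne\emptyset$, then $J(\ell)\cap J(\ell')\ne\emptyset$.
\end{lemma}
\begin{proof}
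Fix a common point. Suppose an internal node $t$ receives an even token under $\ell$ and an odd token under $\ell'$, as the root does. One of the two tokens is choosing and the other is spreading. If the choosing token moves to $t^+$, then $g_t\ge-1/4$. The answer given by the other label then does not lie to the left of its cut $c_-$, so the spreading token also reaches $t^+$. The case of $t^-$ is symmetric. Descending in this way, we arrive at a common leaf.
\end{proof}

\subsection*{The Cells}
For a nonempty simplex $\sigma\in N$, put
\[
\cell_\sigma=\bigcap_{\ell\in\sigma}\cell_\ell,\qquad\partial\cell_\sigma=\bigcup_{\ell\notin\sigma}\cell_\sigma\cap\cell_\ell .
\]

\begin{lemma}\label{lem:ball}
The pair $(\cell_\sigma,\partial\cell_\sigma)$ is homeomorphic to a closed ball and its boundary sphere.
\end{lemma}
\begin{proof}
\emph{Coordinates.} Let $\mathcal T$ be the subtree of nodes which receive a token under some label of $\sigma$, and let $J$ be its set of leaves. Let $i$ be the base of one label $\ell_1\in\sigma$, and normalize so that $\|z\|=1$ and $z_i>0$. On the open set where $z_t\ne0$ for all $t\in\mathcal T$, the following functions form a system of coordinates:
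\begin{enumerate}
\item the number $g_t\in\R$, for each node with both children in $\mathcal T$;
\item the vector $w_t=z_{t'}/\|z_{t''}\|$, for each node with children $t'\notin\mathcal T$ and $t''\in\mathcal T$;
\item the sign or phase of $z_j$, for each $j\in J\smallsetminus\{i\}$.
\end{enumerate}
Indeed, (1) and (2) determine, from the root down, the norms $\|z_t\|$ for $t\in\mathcal T$ and all coordinates outside $J$.

By \eqref{eq:token}, the answers confine each coordinate of type (1) to a compact interval, possibly a point. At a node of type (2), all answers contain the same infinite endpoint, so they confine $w_t$ to a closed Euclidean ball of positive radius.

\emph{Phases.} Let $j\in J(\ell)$ with $\ell\in\sigma$, and let $i'$ be the base of $\ell$. By Lemma \ref{lem:share} there is $j'\in J(\ell)\cap J(\ell_1)$, and
\begin{equation}\label{eq:three}
\frac{z_j}{z_i}=\frac{z_j}{z_{i'}}\cdot\Big(\frac{z_{j'}}{z_{i'}}\Big)^{-1}\cdot\frac{z_{j'}}{z_i}.
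\end{equation}
If $\F=\R$, this shows that the answers determine all the signs in (3).

If $\F=\C$, fix a point of $\cell_\sigma$ and lift its phases to real numbers $\theta^0_j$, with $\theta_i^0=0$. Each answered arc constrains a difference of two phases; lift it to the interval containing the corresponding difference of the $\theta^0_j$. These intervals define a convex polytope of vectors $(\theta_j)$ with $\theta_i=0$. By \eqref{eq:three}, each $\theta_j$ varies by less than $3/7$ on this polytope, which is therefore compact and injects into the torus of phases.

Conversely, by \eqref{eq:three}, any vector of phases allowed by the answers has a lift with $|\theta_j-\theta_j^0|<3/7$ for all $j$. Its differences are within $6/7$ of those of $\theta^0$. Distinct lifts of an arc are more than $6/7$ apart, so this lift lies in the polytope.

Thus $\cell_\sigma$ is the product of a compact convex polytope $\Pi$, in the coordinates (1) and (3), with Euclidean balls in the coordinates (2). In particular it is a ball.

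\emph{The boundary.} Consider a cut which is an endpoint of an answer given by some label of $\sigma$. Call it \emph{two-sided} if another label of $\sigma$ gives, after the same history, the answer on its other side. Otherwise call it \emph{one-sided}. We claim that $z\in\cell_\sigma$ lies in $\partial\cell_\sigma$ exactly when a one-sided cut is attained at $z$.

If such a cut is attained, give the other answer and continue with valid answers. This produces a label outside $\sigma$ which is valid at $z$. Conversely, let $\ell\notin\sigma$ be valid at $z$, and take a label of $\sigma$ sharing the longest possible initial history with $\ell$. Their next answers are different and both valid, so they meet at a cut which is attained at $z$. That cut is one-sided, by the choice of the history. The claim follows.

At a node of type (2) all the cuts under consideration are one-sided, by \eqref{eq:token}, and one of them is attained exactly on the boundary of the Euclidean ball. The polytope $\Pi$ is defined by one equation for each two-sided cut and one inequality for each remaining one-sided cut. Each of these compares a linear form having integer coefficients with the cut plus an integer.

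At any point of $\Pi$, the forms belonging to the attained cuts are linearly independent. Otherwise they would satisfy a rational relation, and so would the cuts and $1$. Near the point, $\Pi$ is therefore an orthant inside the affine space given by the equations, and its walls are the attained one-sided cuts. Hence $\partial\cell_\sigma$ is the relative boundary of the product.
\end{proof}

\begin{theorem}\label{thm:triangulation}
For $\F=\R$ or $\C$ and $k\ge2$, the complex $N$ is a triangulation of $\FP^{k-1}$ with at most $2^{48\sqrt k}$ vertices. Its vertices can be partitioned into sets $V_1,\dots,V_k$ such that the subcomplex induced on $V_i$ lies in the affine chart $\{z_i\ne0\}$.
\end{theorem}
\begin{proof}
For $\sigma\in N$, let $\sigma^*\subset\sd N$ be the dual block, spanned by the barycenters of the simplices containing $\sigma$. It is the cone over the union of the blocks $\tau^*$ with $\tau\supsetneq\sigma$. By Lemma \ref{lem:ball}, $\cell_\sigma$ is the cone over $\partial\cell_\sigma$, which is the union of the $\cell_\tau$ with $\tau\supsetneq\sigma$. In both cases the cone over the empty set is a point. The sets $\cell_\sigma\smallsetminus\partial\cell_\sigma$ partition $\FP^{k-1}$, just as the open blocks partition $|N|$. Coning, by descending induction on $\dim\sigma$, thus gives a homeomorphism $|N|\to\FP^{k-1}$ which carries each $\sigma^*$ onto $\cell_\sigma$.

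Let $V_i$ be the set of vertices of $N$ with base $i$. The subcomplex induced on $V_i$ is covered by the dual blocks of its vertices, and $z_i\ne0$ on the corresponding regions.
\end{proof}

The real case is due to \cite{FHMNV}, with a better constant. In the complex case, the lower bound of \cite{FHMNV}, or Corollary \ref{cor:degree}, now gives the following.

\begin{corollary}
The least number of vertices in a triangulation of $\CP^d$ is $\exp(\Theta(\sqrt d))$.
\end{corollary}

\section{Multiscale Projective Coordinates in Optimal Dimension}\label{sec:multi}

We return to the sparse \v{C}ech filtration on a set $X\subset\mathbb M$ with $n\ge2$ points and doubling dimension at most $\kappa$, where $\kappa\ge1$ is an integer.

\begin{lemma}\label{lem:degree}
Every vertex of $K_\alpha$ has at most $(32/\epsilon)^\kappa$ neighbors, itself included.
\end{lemma}
\begin{proof}
If $s$ is alive, then $\lambda_s>\epsilon\alpha/4$. Distinct live points are therefore more than $\epsilon\alpha/4$ apart. The neighbors of $s$ lie within $2\alpha$ of $x_s$. After $\lceil\log_2(16/\epsilon)\rceil$ halvings, this ball is covered by at most $(32/\epsilon)^\kappa$ balls of radius at most $\epsilon\alpha/8$, and each contains at most one live point.
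\end{proof}

The next lemma is the fact behind \cite[Proposition 7.6]{Perea}. We include a proof.

\begin{lemma}\label{lem:natural}
If $\alpha\le\beta$, then $B^\alpha\subset B^\beta$, and $\varphi^\alpha$ is homotopic to $\varphi^\beta|_{B^\alpha}$ in $|\check{\mathcal C}_\beta|$.
\end{lemma}
\begin{proof}
We may assume that $\alpha<\beta$ and that no death time $\lambda_s(1+\epsilon)^2/\epsilon$ lies strictly between them. Suppose $\alpha$ is the death time of $s$, so that $r_s(\alpha)=\alpha/(1+\epsilon)$. Since the order is greedy, there is $i$ with $\dd(x_i,x_s)\le\epsilon\alpha/(1+\epsilon)<\lambda_i$. Then $r_i(\alpha)=\alpha$, the index $i$ is alive at $\beta$, and $B_s^\alpha\subset B_i^\alpha$.

So the balls $B_i^\alpha$ with $i$ alive at $\beta$ cover $B^\alpha$, and each is contained in $B_i^\beta$. A partition of unity for this cover is joined by straight-line homotopies to $\varphi^\alpha$ in $|K_\alpha|$ and to $\varphi^\beta$ in $|K_\beta|$.
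\end{proof}

\begin{theorem}\label{thm:upper}
Let
\[
d=d_q\big(\min\{n,(32/\epsilon)^\kappa\}\big)=O\big(\min\{\log^2n,\ \kappa^2\log^2(2/\epsilon)\}\big).
\]
For $\alpha>0$ and $\eta\in Z^q(\check{\mathcal C}_\alpha;G)$, let $g_\eta$ be given by \eqref{eq:final} for the restriction of $\eta$ to $K_\alpha$, and put $g^\alpha_\eta=g_\eta\circ\varphi^\alpha$.
\begin{enumerate}
\item With probability at least $1-p$, the map $g_\eta^\alpha:B^\alpha\to\FP^d$ is defined everywhere and is homotopic to $f_\eta^\alpha$ in $\FP^\infty$. It is evaluated at $b$, from $K_\alpha$, $\eta$ and the distances $\dd(b,x_s)$, in $\poly(n)\log((2+\|\eta\|)/p)$ operations.
\item The rule $[\eta]\mapsto[g^\alpha_\eta]$ gives well-defined functions
\[
H^q(\check{\mathcal C}_\alpha;G)\longrightarrow\big[B^\alpha,\FP^{2d+1}\big]
\]
which commute with restriction from $\beta$ to $\alpha$ whenever $\alpha\le\beta$. They are injective whenever $[\eta]\mapsto[f^\alpha_\eta]\in[B^\alpha,\FP^\infty]$ is.
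\item The map $f^\alpha_\eta$ is also homotopic in $\FP^\infty$ to a map into $\FP^{16^\kappa-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:degree}, Theorem \ref{thm:formula} applies to $K_\alpha$ with $\Delta=\min\{n,(32/\epsilon)^\kappa\}$. Both $g^\alpha_\eta$ and $f^\alpha_\eta$ classify $(\varphi^\alpha)^*\mathcal L_\eta$, which proves (1). Part (2) follows from (1) and Lemmas \ref{lem:natural} and \ref{lem:linear}.

For (3), let $Y\subset X$ be a maximal subset with pairwise distances greater than $\alpha/2$. For each live $s$ choose $y(s)\in Y$ within $\alpha/2$ of $x_s$. Since $r_s(\alpha)\ge\alpha/(1+\epsilon)>\alpha/2$, we have $y(s)\in B_s^\alpha$. Hence every fiber of $s\mapsto y(s)$ spans a simplex of $K_\alpha$.

If $s$ and $s'$ are adjacent, then $\dd(y(s),y(s'))<3\alpha$. Four halvings show that a ball of radius $3\alpha$ contains at most $16^\kappa$ points of $Y$. So we can color $Y$ with $16^\kappa$ colors, giving different colors to distinct points within $3\alpha$ of each other. Give $s$ the color of $y(s)$. The vertices of one color then induce a disjoint union of simplices, onto which the union of their open stars deformation retracts. Thus $(\varphi^\alpha)^*\mathcal L_\eta$ has a trivializing cover by $16^\kappa$ open sets, and it is classified by a map into $\FP^{16^\kappa-1}$ \cite[Theorem 3.2]{Perea}.
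\end{proof}

Theorem \ref{thm:factor} applies to $K_\alpha$ in the same way. For every $q$ and every abelian group $G$, a map $B^\alpha\to K(G,q)$ which factors through the nerve, such as those of \cite{XP}, can be deformed into a skeleton of dimension $O_q(\kappa^2\log^2(2/\epsilon))$.

\subsection*{Optimality}

\begin{theorem}\label{thm:lower}
Let $\F=\R$ or $\C$, let $n\ge2$ and $\kappa\ge1$ be integers, and let $0<\epsilon<1$. Suppose that
\[
k=\Big\lfloor\min\Big\{\Big(\frac{\log_2n}{48}\Big)^2,\ \Big(\frac{\kappa\log_2(2/\epsilon)}{144}\Big)^2,\ 2^\kappa\Big\}\Big\rfloor
\]
is at least $2$. Then there are a metric space $\mathbb M$, a subset $X$ with at most $n$ points and doubling dimension at most $\kappa$, and a cocycle $\eta\in Z^q(\check{\mathcal C}_1;G)$, such that $f^1_\eta$ is not homotopic to a map into $\FP^{k-2}$. If $\F=\C$, the $(k-1)$-st power of the Chern class of $(\varphi^1)^*\mathcal L_\eta$ is nonzero over $\mathbb Q$.
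\end{theorem}
\begin{proof}
Take $N$ and $V_1,\dots,V_k$ from Theorem \ref{thm:triangulation}, and let $K$ be the union of $N$ with the full simplex on each $V_i$. These simplices are disjoint, and they meet $N$ in the subcomplexes induced on the $V_i$. The generator of $H^q(N;G)$ vanishes on those subcomplexes, because each lies in an affine chart. By the Mayer-Vietoris sequence, it extends to a class $[\eta]\in H^q(K;G)$. Then $[\eta]^{k-1}\ne0$, and this holds rationally if $\F=\C$.

Put $\epsilon'=\min\{\epsilon,1/2\}$ and $j_1=\lfloor\log_2(1/\epsilon')\rfloor$. Then $j_1\geq1$ and $\log_2(2/\epsilon)\le3j_1$. So $K$ has at most $\min\{n,2^{\kappa j_1}\}$ vertices, and $k\le2^\kappa$. We can therefore name the vertices by distinct words, with positions $0,\dots,j_1$ and letters in $\{1,\dots,2^\kappa\}$, in such a way that the words in $V_i$ begin with $i$.

Let $X$ be this set of words, and let two words be at distance $2^{-j}$ if they first differ in position $j$. A ball splits according to the next letter, so $X$ has doubling dimension at most $\kappa$. All nonzero distances lie in $[\epsilon',1]$, and a distance is less than $1$ exactly when both words lie in the same $V_i$.

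Let $\mathbb M$ be the disjoint union of $X$ and $|K|$. For $y,y'\in|K|$ put
\[
\dd(y,y')=\epsilon'\|y-y'\|_\infty,\qquad\dd(x_s,y)=1-\epsilon'y_s .
\]
The triangle inequality follows from
\begin{gather*}
|\dd(x_s,y)-\dd(x_{s'},y)|\le\dd(x_s,x_{s'})\le1\le\dd(x_s,y)+\dd(x_{s'},y),\\
|\dd(x_s,y)-\dd(x_s,y')|\le\dd(y,y')\le1\le\dd(x_s,y)+\dd(x_s,y').
\end{gather*}

In any greedy order $\lambda_s\ge\epsilon'$, and so $r_s(\alpha)=\alpha$ for $\alpha\le1$. The ball $B_s^1$ is the disjoint union of the set $V_i$ containing $s$ and the open star of $s$ in $|K|$. Hence $\check{\mathcal C}_1=K_1=K$. On $|K|\subset B^1$ the map $\varphi^1$ preserves supports, so it is homotopic to the identity there. Thus $f_\eta^1$ pulls back the $(k-1)$-st power of the generator of $H^q(\FP^\infty;G)$ to a nonzero class, which no map into $\FP^{k-2}$ can do.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together give the theorem of Subsection \ref{sub:road}. When $k\le1$, the lower bound stated there is vacuous for large $C$.

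\section{Discussion}

The target dimension of multiscale projective coordinates is governed by the local complexity of the nerve, and its optimal order can be reached by a formula evaluated in polynomial time. The result is exact up to a constant factor when $\mu\le2^\kappa$. In the remaining range it is exact only up to a constant factor in the exponent, since our bounds there are of order $2^\kappa$ and at most $16^\kappa$.

The construction is not yet a practical one. The constant in $d_q(\Delta)$ is about $6\cdot10^5$ in the real case and $8\cdot10^6$ in the complex case, and the polynomials have high degree. Also, our theorems control the homotopy class of the coordinates and not the distortion of distances. It would be useful to know how the iteration \eqref{eq:Psi} behaves with moderate parameters as a step preceding principal projective components.

Finally, we do not know the correct dependence on $q$ in Theorem \ref{thm:factor}. The factorial comes from counting flags in Lemma \ref{lem:select}, and every other loss in the proof is polynomial in $q$.

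\begin{thebibliography}{99}

\bibitem{AAK} K.~Adiprasito, S.~Avvakumov and R.~Karasev, \emph{A subexponential size triangulation of $\mathbb RP^n$}, Combinatorica 42 (2022), 1--8.

\bibitem{BT} A.~Beck and M.~Teboulle, \emph{Mirror descent and nonlinear projected subgradient methods for convex optimization}, Oper. Res. Lett. 31 (2003), 167--175.

\bibitem{CJS} N.~Cavanna, M.~Jahanseir and D.~Sheehy, \emph{A geometric perspective on sparse filtrations}, Proc. Canadian Conference on Computational Geometry, 2015.

\bibitem{DS} B.~Datta and J.~Spreer, \emph{Simplicial cell decompositions of $\mathbb{CP}^n$}. The vertex bound is quoted from \cite{FHMNV}.

\bibitem{DMV} V.~de Silva, D.~Morozov and M.~Vejdemo-Johansson, \emph{Persistent cohomology and circular coordinates}, Discrete Comput. Geom. 45 (2011), 737--759.

\bibitem{DO} A.~Douady and J.~Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris 290 (1980), 1135--1138.

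\bibitem{FLM} T.~Figiel, J.~Lindenstrauss and V.~Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

\bibitem{FPP} P.~Frankl, J.~Pach and D.~P\'alv\"olgyi, \emph{Exchange properties of finite set-systems}, SIAM J. Discrete Math. 36 (2022).

\bibitem{FHMNV} F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti and A.~Vasileuski, \emph{A topological Figiel--Lindenstrauss--Milman theorem and its applications}, arXiv:2609.10402, version dated September 17, 2026.

\bibitem{Gromov} M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. 20 (2010), 416--526.

\bibitem{Karasev} R.~Karasev, \emph{A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem}, Discrete Comput. Geom. 47 (2012), 492--495.

\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

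\bibitem{Perea} J.~A.~Perea, \emph{Multiscale projective coordinates via persistent cohomology of sparse filtrations}, Discrete Comput. Geom. 59 (2018), 175--225. Statement numbers refer to arXiv:1612.02861.

\bibitem{PP} L.~Polanco and J.~A.~Perea, \emph{Coordinatizing data with lens spaces and persistent cohomology}, Proc. Canadian Conference on Computational Geometry, 2019.

\bibitem{XP} T.~X.~Xiao and J.~A.~Perea, \emph{From persistent cohomology to maps into arbitrary Eilenberg-MacLane spaces}, arXiv:2611.23659, 2026.

\end{thebibliography}

\end{document}
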